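# Poincaré Recurrences of Entropy in Nonequilibrium Steady State: A Sum Rule for the Model with Gauss Heat Bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirikov conjectured that, in his cat-map model with a Gauss heat bath, critical sticking makes the entropy return below its initial value infinitely often. The conjecture is proved here for the deterministic dissipative map at every force $0<F<1/4$, and is extended to general sticking times of infinite mean. The big fluctuations obey an almost sure sum rule: their square, integrated over logarithmic time, is asymptotic to the logarithm of the truncated mean sticking time. No regular variation is needed, and in this generality the rule appears to be new even for independent stickings. In the critical case the recurrences are counted. Their number up to time $\tau$ is asymptotic to $\frac{1-F}{2F}\ln\ln\tau$, so they are rarer than originally suggested.

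## 1. Introduction: Transient vs. recurrent entropy

A system in equilibrium revisits its initial entropy again and again. A system driven through a heat bath is expected to leave that entropy behind. Chirikov [1] tested this expectation on the Arnold cat map with a force $F$ and a Gauss thermostat. With normal diffusion of the entropy, the returns stopped. He then let the trajectory stick near a line in phase space. At the critical sticking exponent, his computations and estimates indicated endless returns to negative entropy, with a relative size of order $1/F$ and a constant frequency in logarithmic time. He left these findings to be confirmed.

Two classes of sticking have to be distinguished, those with finite and with infinite mean duration. Much is known about the second class when the stickings are independent. Kesten [2] showed that a single term then exceeds any multiple of the preceding sum infinitely often; see also Erickson [3]. For tails regularly varying with index $-\alpha$, $0<\alpha<1$, occupation fractions have Lamperti's limit law [4,5], and pathwise limit theorems hold in logarithmic average [6].

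In dynamics, almost sure oscillation of occupation ratios was proved by Aaronson, Thaler and Zweimüller [7]. Coates and Schindler [8] recently found the limit sets of occupation fractions at $\alpha=1$, using continued-fraction mixing and the trimmed strong law of [9]. Auer and Liu [10] proved trimmed laws for smooth mixing maps with an invariant density and a power singularity at a slowly recurrent point. These results do not give the frequency of big fluctuations. Nor are their hypotheses available in Chirikov's model, which is dissipative and only piecewise smooth, with sticking along a line through a fixed point.

The present paper has three results.

1. A sum rule gives the total strength of the fluctuations for general sticking laws of infinite mean (Theorem 1). To my knowledge it is new, even for independent stickings, outside the regularly varying case $\alpha<1$.
2. Recurrences occur for all these laws, and the logarithmic time spent in big fluctuations is determined up to constants (Theorem 2). This is a quantitative form of Kesten's theorem. For small $F$, infinite mean is also necessary for recurrence.
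3. At $\alpha=1$, the number and total duration of the recurrences are found with exact constants (Theorem 3).

## 2. The model: Gauss heat bath with a general sticking law

The thermostatted kick and the cat map of [1] combine into the torus map

$$T(p,x)=\bigl(g(p)+x,\ g(p)+2x\bigr),\qquad g(p)=p+4Fp(1-p)\quad(0\le p\le1), \tag{2.1}$$

where $g(p+1)=g(p)+1$ and $0<F<1/4$. Here $p$ is the momentum just before a kick. The Jacobian $g'(p)$ jumps on the line $p=0$. Write $(p_k,x_k)=T^k(p_0,x_0)$. Probability always refers to a uniformly distributed initial point.

For $p\in(0,1)$ put $v=2p-1$ and $s=1-|v|$. A *sticking law* is a nonincreasing function $\varphi:(0,1]\to[1,\infty)$ such that

$$\ln\varphi(s)\le Ks^{-K}\quad\text{for some }K. \tag{2.2}$$

In [1], $\varphi(s)=s^{-c_s}$, and the critical case is $c_s=1$. Condition (2.2) also admits irregular tails, and tails that decay only like a power of a logarithm.

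Iteration $k\ge1$ lasts a time $t_k=\varphi(s_k)$ and produces the entropy $(Fv_k+F^2)t_k$, which I spread uniformly over that time. Put $u_n=t_1+\dots+t_n$, and let $n(u)=k$ for $u_{k-1}\le u<u_k$. For a function $\chi(p)$ write

$$\langle\chi\rangle_u=\frac1u\int_0^u\chi(p_{n(w)})\,dw .$$

With $\tau=F^2u$, the entropy is

$$S=\tau\,(1+R(u)/F),\qquad R(u)=\langle v\rangle_u . \tag{2.3}$$

Thus $R/F$ is the reduced fluctuation $S_g$ of [1], and **the entropy is negative exactly when $R<-F$**. The natural clock of the problem turns out to be

$$L(u)=\ln m(u),\qquad m(u)=\int_0^1\min(\varphi(s),u)\,ds . \tag{2.4}$$

I use the martingale strong law [11, §12.14] in the following form. If martingale differences have conditional variances at most $b_k$, with $b_k$ predictable, then their sum up to $n$ is almost surely $o(\sum_{k\le n}b_k)+O(1)$. The letters $C,c$ denote positive constants that may change from line to line.

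## 3. Nonequilibrium steady state: Statistics of the momentum

**Proposition 1.**

(a) *The densities of the $p_k$ are uniformly bounded. Their laws converge to a law with a strictly positive Hölder continuous density $\rho$ on the circle.*

(b) *Observe each of $p_1,\dots,p_i$ through a partition into at most $M$ intervals, and let $\mathcal G$ be the resulting $\sigma$-field. If $\chi$ is Hölder on $[0,1]$ and $I$ is an interval, then, with constants depending on $\chi$,*

$$E\Bigl|E\bigl((\chi1_I)(p_{i+\ell})\mid\mathcal G\bigr)-\int_I\chi\rho\Bigr|\le CMi\,e^{-c\sqrt\ell}.$$

(c) *There is $\beta\in(0,1)$ such that $P(p_j\in I,\ p_k\in I')\le C\delta^{1+\beta}$ for all $j<k$ and all arcs $I,I'$ of length $\delta$.*

(d) *As $F\to0$, $\ \sup|\rho-1|=O(F^2\ln^4(1/F))$.*

The proof adapts the Lasota–Yorke inequality [12] and the coupling of measures on unstable curves [13,14]. Its constants are uniform for $F\le1/8$.

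**Curves.** Lift $T$ to the plane and put $\omega_*=(\sqrt5-1)/2$. A *curve* is a Lipschitz graph $p=\gamma(x)$, $x\in\mathbb R$, with the following properties. It is $C^2$ between a locally finite set of marked points. Its slope $\omega=\gamma'$ satisfies $1/2\le\omega\le1$ and $|\omega'|\le1$. Finally, $\gamma(x)-\omega_*x$ stays within $1$ of a constant.

With bars denoting images,

$$\frac{d\bar x}{dx}=J=2+g'(p)\,\omega\in[\Lambda,4],\qquad \Lambda=2+\frac{1-4F}2,\qquad \bar\omega=1-\frac1J . \tag{3.1}$$

Mark the images of the old marked points and of the crossings with $p\in\mathbb Z$. Between them $|J'|\le4$, so $|d\bar\omega/d\bar x|=|J'|/J^3\le1$. Also $\bar p-\omega_*\bar x=(1-\omega_*)(g(p)-\omega_*x)$ and $0\le g(p)-p\le1/4$. Hence the image of a curve is a curve.

If $|\gamma-\tilde\gamma|\le d$, the images are within $\lambda d$ of each other, where $\lambda=2/3$. Indeed, suppose the abscissas $x$ on $\gamma$ and $x+e$ on $\tilde\gamma$, with $e>0$, have the same $\bar x$. Since $\bar p=\bar x-x$, the distance between the images is $e$, and

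$$2e=g(\gamma(x))-g(\tilde\gamma(x+e))\le2(d-e/2).$$

**Growth.** A *segment* $W$ is a piece of a curve without marked points, of $x$-length $|W|\le1$, carrying the uniform probability in $x$. A *family* is a mixture of segments, and its index $Z$ is the mean of $1/|W|$. The $p$-density of a family is at most $2Z$. Lebesgue measure is a family with $Z=1$, made of segments of slope $1$.

For a compactly supported density $f(x)\ge0$ on a curve, let $V(f)$ be the sum of the total variations of $f1_I$ over the intervals $I$ between marked points. If points $y_i$ are at least $1$ apart, averaging over the half-unit intervals on either side gives

$$\sum_i\bigl(f(y_i-)+f(y_i+)\bigr)\le V(f)+2\int f . \tag{3.2}$$

The crossings with $p\in\mathbb Z$ are such points. Cutting there and dividing by $J$ gives

$$V(\bar f)\le\theta V(f)+2\int f,\qquad\theta=2/\Lambda<1 .$$

Conversely, write $f=\int_0^\infty1_{\{f>y\}}\,dy$, and cut the components of the level sets at marked points and into lengths at most $1$. This represents a probability density as a family with $Z\le V/2+1$. Therefore

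$$Z(T^n\nu)\le\theta^nZ(\nu)+C_0 . \tag{3.3}$$

Put $B=1+C_0$. The law $\nu_n$ of $(p_n,x_n)$ has $Z\le B$, which bounds the densities in (a).

**Loss of memory.** Take two curves within distance $3$, and match orbits starting on them by requiring $x_n=\tilde x_n$. At time $k$ the curves are within $3\lambda^k$. So $e_k=|x_k-\tilde x_k|$ satisfies $e_k\le e_{k+1}/2+3\lambda^k$, and

$$e_k\le4.5\lambda^k,\qquad|p_k-\tilde p_k|\le8\lambda^k .$$

It follows that $\Delta_k=|g'(p_k)-g'(\tilde p_k)|$ is at most $16\lambda^k$, unless $p_k$ is within $8\lambda^k$ of an integer. By (3.1),

$$|J_k-\tilde J_k|\le\Delta_k+\tfrac12|J_{k-1}-\tilde J_{k-1}| .$$

If all $p_k$ have densities bounded by $C$, then $E\Delta_k\le C\lambda^k$, and hence

$$E\sum_{k=N}^{n-1}|\ln(J_k/\tilde J_k)|\le C\lambda^N\qquad(0\le N\le n). \tag{3.4}$$

Now take two segments of length at least $1/(2B)$. After a fixed number $n_1$ of steps and lattice translations, they become densities $f,\tilde f$ on curves within distance $3$, both at least some $c_0>0$ on $[-5,6]$. Restart time there.

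Match at time $N$, restrict to $x_0\in[0,1]$, and apply (3.4) and Jensen's inequality. The $x$-densities at time $N$ satisfy

$$\int\min(f_N,\tilde f_N)\ge c_0\int_0^1\exp\Bigl(-\sum_{k<N}|\ln(J_k/\tilde J_k)|\Bigr)dx_0\ge\kappa,$$

with $\kappa\in(0,1/2)$ independent of $N$. Let $b$ be the multiple of this minimum with mass $\kappa$. The variation of $b$ and the quantities $V(f_N-b)$, $V(\tilde f_N-b)$ are bounded by a constant.

Place $b$ on both curves and evolve to any time $n\ge N$. Matching at time $n$, the two resulting $x$-densities overlap in mass at least

$$\kappa-\int|b(x_N)-b(\tilde x_N)|\,dx_N-\int b(x_N)\sum_{k=N}^{n-1}|\ln(J_k/\tilde J_k)|\,dx_N\ \ge\ \kappa-C\lambda^N .$$

Here the first integral is at most $9\lambda^N\operatorname{Var}b$, and the second is controlled by (3.4) because $b\le f_N$. The curves themselves are within $3\lambda^n$.

Let $\Omega(n)$ be the supremum of $|\nu(\Phi\circ T^n)-\tilde\nu(\Phi\circ T^n)|$ over families with $Z\le B$ and functions on the torus with $\sup|\Phi|+\operatorname{Lip}\Phi\le1$. Segments drawn independently from two such families both have length at least $1/(2B)$ with probability at least $1/4$. We can therefore couple the mass $\kappa/4$ as above. The normalized remainders have bounded index, and regain $Z\le B$ after a fixed number $n_2$ of steps. Thus

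$$\Omega(n+N+n_1+n_2)\le(1-\kappa/4)\,\Omega(n)+C\lambda^N .$$

Iterating about $\sqrt n$ times, with $N$ of order $\sqrt n$, gives $\Omega(n)\le Ce^{-c\sqrt n}$. In particular $\nu_n$ converges to a measure $\mu$, whose $p$-marginal has a density $\rho\le2B$.

A family with $Z\le\theta^{-n/2}$ has index at most $B$ after $\lceil n/2\rceil$ steps; for larger $Z$ use the trivial bound. Mollify $\chi1_I$, using the bound on the $p$-density. For every family this gives

$$\Bigl|E_\nu(\chi1_I)(p_n)-\int_I\chi\rho\Bigr|\le CZ(\nu)\,e^{-c\sqrt n}. \tag{3.5}$$

**Proof of (b).** Follow one initial segment to time $i$. The atoms of $\mathcal G$ cut its image at points where some $p_j$, $j\le i$, was a partition boundary. Apply (3.2) at time $j$ to each boundary value, and note that densities decrease along orbits. The cuts add at most $CMi$ to $V$. So the mean index of the conditional laws on the atoms is at most $CMi$, and (3.5) proves (b).

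**Proof of (c).** Put $i=k-j$. Restrict $\nu_j$ to $p\in I$. The restriction has mass $O(\delta)$, and its mass times its index is at most $2B$. By (3.3),

$$P(p_j\in I,\ p_k\in I')\le C\delta(\theta^i+\delta). \tag{3.6}$$

A second bound is needed for small $i$. Let $C_1\ge2$ be a Lipschitz constant for $T^{\pm1}$, let $Q$ be a square of side $\delta$, and put $l=\lfloor\ln(1/\delta)/(4\ln C_1)\rfloor$.

- If $n\le l$, then $\nu_n(Q)=\operatorname{area}(T^{-n}Q)\le C\delta^{3/2}$.
- If $n>l$, each segment of $\nu_{n-l}$ meets boundedly many lattice translates of $T^{-l}Q$, each in $x$-length at most $2^{-l}\delta$.

In both cases $\nu_n(Q)\le C\delta^{1+\beta_1}$ for some $\beta_1>0$.

The $p$-component of $T^i(p,x)$ has $x$-derivative at least $1$ and Lipschitz constant at most $C_1^i$. Hence the event in (c), viewed at time $j$, is covered by $CC_1^{2i}$ squares of side $\delta$. Its probability is at most $CC_1^{2i}\delta^{1+\beta_1}$. Use this bound when $C_1^{2i}\le\delta^{-\beta_1/2}$, and (3.6) otherwise.

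**Completion of (a).** Half the mass of $\nu_n$ lies on segments of length at least $1/(2B)$. After a fixed number of steps these cover the $p$-circle with density bounded below. Hence $\rho\ge c$.

Let $I,I'$ be adjacent arcs of length $\delta$, and take $n>l=\lceil\log_2(1/\delta)\rceil$. On each segment of $\nu_{n-l}$ consider the components of $\{p_n\in I\cup I'\}$. At time $n-i$ a component has length at most $4\delta2^{-i}$.

- Components containing an endpoint of the segment have total mass $O(\delta^2)$.
- Components that meet $p\in\mathbb Z$ at one of the times $n-l,\dots,n-1$ have total mass $O(l\delta^{1+\beta})$, by (c).
- Every other component produces a $p_n$-density on $I\cup I'$ that is constant up to a factor $1+O(\delta)$, by (3.1).

Letting $n\to\infty$, we find that the averages of $\rho$ over $I$ and $I'$ differ by $O(\delta^{\beta/2})$. Successive halving shows that the averages converge uniformly, with the same error, to a continuous version of $\rho$. This version is Hölder with exponent $\beta/2$.

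**Proof of (d).** We have $g'=1-4Fv$. For $nF\le1$, the density of $\nu_n$ at $z$ is therefore

$$1+4F\sum_{j=1}^nv(T^{-j}z)+O(n^2F^2).$$

For fixed $p_0$, the map $x_0\mapsto p_j$ is a covering of the circle. The matrices $DT$ have positive entries, so its derivative equals its degree times $1+O(jF)$. The Jacobian of $T^j$ is also $1+O(jF)$. Since $\int v\,dp=0$, a change of variables gives

$$\int_{p\in I}v(T^{-j}z)\,dz=O(jF|I|).$$

Hence $P(p_n\in I)=|I|(1+O(n^2F^2))$. Take $|I|=F^{4/\beta}$ and $n$ a sufficiently large multiple of $\ln^2(1/F)$. Then (3.5) and the Hölder bound give (d). ∎

## 4. Nonequilibrium steady state: Reduction to independent stickings

Primes denote quantities built from a second sequence $p_k'$ with the same sticking law.

**Proposition 2.** *On an extended probability space there are independent $p_k'$ with density $\rho$ and the following property. For every Hölder function $\chi$ on $[0,1]$ there is $\eta>0$ such that, almost surely,*

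$$\langle\chi\rangle_u-\langle\chi\rangle'_u=O\bigl(n'(u)^{-\eta}\bigr). \tag{4.1}$$

Fix $0<\epsilon<1/3$ with $(1-\epsilon)(1+\beta)>1$, and put $\delta_k=k^{-1+\epsilon}$. Rare visits, with $s_k\le\delta_k$, will be matched individually by successive maximal coupling, as in Serfling [15]. The other visits will be averaged.

**Rare visits.** On each side of $p=0$, divide $\{s\le\delta_k\}$ into the cell $\{s\le k^{-2}\}$ and the level sets of $\lfloor k\ln\varphi\rfloor$ in the rest. These cells are intervals, and by (2.2) there are $O(k^{2K+1})$ of them. Let $Y_k$ be the cell containing $p_k$, with $Y_k=0$ if $s_k>\delta_k$. Let $\pi_k$ be the law of this label under $\rho$.

Put $\ell=\lceil\ln^3k\rceil$, and let $A$ be the event that $Y_j\ne0$ for some $k-\ell<j<k$. Off $A$, any function of $Y_1,\dots,Y_{k-1}$ agrees with a function of $Y_1,\dots,Y_{k-\ell}$. Testing against such functions bounded by $1$, and using Proposition 1(b,c), gives

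$$
\begin{aligned}
\sum_{y\ne0}E\bigl|P(Y_k=y\mid Y_1,\dots,Y_{k-1})-\pi_k(y)\bigr|
&\le Ck^{4K+3}e^{-c\sqrt\ell}+2P(A,\,Y_k\ne0)+C\delta_kP(A)\\
&\le Ck^{-2}+C\ell\,\delta_k^{1+\beta}.
\end{aligned}
$$

This is summable in $k$.

Using fresh randomness at each step, couple $Y_k$ maximally, given its past, with a variable $Y_k'$ of law $\pi_k$. Then draw $p_k'$ from $\rho$ conditioned on $Y_k'$. The $p_k'$ are independent with density $\rho$. By Borel–Cantelli, almost surely

$$Y_k=Y_k',\qquad s_k,s_k'>k^{-2}\qquad\text{for all large }k. \tag{4.2}$$

**Frequent visits.** By linearity assume $\chi\ge1$. For $\delta_n/2\le y\le1$, Proposition 1(a,b) gives

$$E\Bigl(\sum_{k\le n}\chi(p_k)1_{\{s_k\le y\}}-n\int_{s\le y}\chi\rho\Bigr)^2\le Cny\ln^3n .$$

Indeed, pairs of terms less than $\ln^3n$ apart contribute $O(y)$ each. The other pairs contribute $O(n^{-2})$ each, as one sees by approximating the earlier term by a step function with polynomially many steps.

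Take $\eta<\epsilon/4$. For $2^i\le n\le2^{i+1}$, use geometric grids of ratio $1+2^{-i\eta}$ in both $n$ and $y$. They have $O(i2^{2i\eta})$ points in all. By Chebyshev's inequality, a relative error above $n^{-\eta}$ occurs somewhere on the grid with probability $O(i^42^{i(4\eta-\epsilon)})$. Borel–Cantelli and monotonicity in $n$ and $y$ give, almost surely and uniformly for $\delta_n\le y\le1$,

$$\sum_{k\le n}\chi(p_k)1_{\{s_k\le y\}}=(1+O(n^{-\eta}))\,n\int_{s\le y}\chi\rho .$$

The same holds with strict inequalities, and for the primed sequence.

Put $\varphi_n(s)=\varphi(\max(s,\delta_n))$. Integrating over its level sets yields

$$\sum_{k\le n}\chi(p_k)\varphi_n(s_k)=(1+O(n^{-\eta}))\,n\int\chi\varphi_n\rho, \tag{4.3}$$

again for both sequences. The two sums thus differ by $O(n^{-\eta}u_n')$.

**The full sums.** The remainder $\varphi-\varphi_n=(\varphi-\varphi(\delta_n))^+$ vanishes unless $s\le\delta_n$. Let $n$ be large, and suppose $k\le n$ and $\min(s_k,s_k')\le\delta_n$. By (4.2), $k>n^{1/3}$, and $p_k,p_k'$ lie in the same cell. Hence $|t_k-t_k'|\le2t_k'/k$ and $|p_k-p_k'|\le\delta_k$. After decreasing $\eta$ if necessary,

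$$u_n-u_n'=O(n^{-\eta}u_n'),\qquad\sum_{k\le n}\bigl(\chi(p_k)t_k-\chi(p_k')t_k'\bigr)=O(n^{-\eta}u_n'). \tag{4.4}$$

The graphs of $u\langle\chi\rangle_u$ and $u\langle\chi\rangle_u'$ are Lipschitz broken lines, and (4.4) compares their vertices. Write $u$ as a convex combination of $u_{n-1}'$ and $u_n'$. The same combination of the unprimed vertices is within $O(n^{-\eta}u)$ of the point of the primed graph above $u$. This proves (4.1). ∎

## 5. Nonmonotonic entropy production: The sum rule

The steady state need not be symmetric in $v$. The mean of $v$ at a given $s$ is

$$h(p)=v\,\frac{\rho(p)-\rho(1-p)}{\rho(p)+\rho(1-p)} .$$

This function is Hölder, and it vanishes at $s=0$ because $\rho$ is continuous on the circle. Put $H(u)=\langle h\rangle_u$.

**Theorem 1.** *Let $0<F<1/4$, and let $\varphi$ be any sticking law with $\int_0^1\varphi=\infty$. Almost surely $H(u)\to0$, and*

$$\int_1^u\bigl(R(w)-H(w)\bigr)^2\,\frac{dw}w\ \sim\ \ln m(u). \tag{5.1}$$

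*For $\varphi=s^{-c_s}$ with $c_s\ge1$, the term $H$ may be omitted.*

*Formula (5.1) also holds, with $H=0$, for a symmetric Lévy walk. Here the $t_k\ge1$ are independent with an arbitrary common law of infinite mean, the $v_k=\pm1$ are independent fair signs, and $m(u)=E\min(t_1,u)$.*

From now on the $t_k$ are independent, primes are dropped, and $m(u)=E\min(t_1,u)$. Since $\rho$ is bounded above and below, this changes $L$ only by $O(1)$. Introduce the relative age of the current sticking and its logarithmic integral,

$$a(w)=\frac{w-u_{n(w)-1}}w,\qquad\Psi(u)=\int_1^ua(w)\,\frac{dw}w .$$

Put $q_k=t_k/u_k$. A complete sticking $k\ge2$ adds to $\Psi$ the amount

$$\psi(q_k)=-\ln(1-q_k)-q_k\ \ge\ q_k^2/2 .$$

The logarithms telescope, so

$$\Psi(u_n)=\ln\frac{u_n}n-M_n+O(1),\qquad M_n=\sum_{k=2}^n\Bigl(q_k-\frac1k\Bigr), \tag{5.2}$$

where the $O(1)$ term lies in $[0,1]$.

**Lemma 1.** *If $Et_1=\infty$, then almost surely $\Psi(u)=L(u)+O\bigl(\sqrt{L(u)}\ln L(u)\bigr)$.*

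*Proof.* We first bound $M_n$. By symmetry, $d_k=q_k-1/k$ has mean zero given $u_k,t_{k+1},t_{k+2},\dots$, and all later $d_j$ are functions of these variables. Use $e^{y-y^2}\le1+y$ for $y\ge-1/2$, and condition successively for $k=2,3,\dots,n$. This gives

$$E\exp\Bigl(zM_n-z^2\sum_{k=2}^nd_k^2\Bigr)\le1\qquad(|z|\le1/2).$$

Also $\sum d_k^2\le2\Psi(u_n)+1$. Take $z=\pm j^{-1/2}$ with $j\ge4$. With probability at least $1-2j^{-2}$,

$$|M_n|\le j^{-1/2}\bigl(2\Psi(u_n)+1\bigr)+2\sqrt j\,\ln j . \tag{5.3}$$

This holds for every $n$ and every law of the $t_k$.

Choose $U=U_j$ with $L(U)=j$. Replace each $t_k$ by $\min(t_k,U)$, which does not change $\Psi(U)$. Take $n=\lceil j^2U/m(U)\rceil$. For the truncated variables,

$$j^2U\le Eu_n\le2j^2U,\qquad\operatorname{Var}u_n\le U\,Eu_n .$$

By the Chebyshev and Markov inequalities, $U\le u_n\le2j^4U$ except with probability $O(j^{-2})$. On this event

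$$\ln(u_n/n)=j+O(\ln j),\qquad0\le\Psi(u_n)-\Psi(U)\le\ln(2j^4).$$

Equations (5.2) and (5.3) now give $\Psi(U_j)=j+O(\sqrt j\ln j)$, outside events of summable probability. Borel–Cantelli and the monotonicity of $\Psi$ and $L$ finish the proof. ∎

**Lemma 2.** *Suppose $|\xi_k|\le2$ and $E(\xi_k\mid\xi_1,\dots,\xi_{k-1},t_1,\dots,t_k)=0$. Put $X(u)=u^{-1}\int_0^u\xi_{n(w)}\,dw$. Almost surely,*

$$\int_1^uX^2\,\frac{dw}w=\int_1^u\xi_{n(w)}^2\,d\Psi(w)+o(\Psi(u))+O(1). \tag{5.4}$$

*Proof.* Since $w\,dX/dw=\xi_{n(w)}-X$, the left side equals $\int\xi_{n(w)}X\,dw/w+O(1)$. During sticking $k$,

$$X(w)=\frac{u_{k-1}}wX(u_{k-1})+\xi_k\,a(w).$$

The second term gives the integral on the right of (5.4). The first gives $\xi_kX(u_{k-1})q_k$ for each complete sticking, and $O(1)$ for the incomplete one. The former are martingale differences with conditional variances at most $16q_k^2\le32\psi(q_k)$. Their sum is $o(\Psi)+O(1)$. ∎

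**Proof of Theorem 1.** Apply Lemma 2 with $\xi_k=v_k-h(p_k)$. As $t_k\to\infty$ we have $s_k\to0$, and hence $\xi_k^2\to1$. Stickings shorter than a fixed bound have $q_k=O(1/k)$, so they add only $O(1)$ to $\Psi$. The right side of (5.4) is therefore asymptotic to $\Psi$, and Lemma 1 gives (5.1) for the independent sequence. For the Lévy walk take $\xi_k=v_k$.

To return to the deterministic orbit by (4.1), it suffices to show that

$$\int_1^un(w)^{-\eta}\,\frac{dw}w=o(L(u)). \tag{5.5}$$

On sticking $k$ we have $dw/w=d\Psi+u_{k-1}\,dw/w^2$. The first part contributes $o(\Psi)$. The second contributes at most $\sum k^{-\eta}q_k$, which is almost surely finite because $Eq_k=1/k$.

The time spent before $u$ with $s\ge\delta$ is at most $\varphi(\delta)\,n(u)=o(u)$. Hence $H\to0$.

If $c_s>1$, then $L\sim(1-1/c_s)\ln u$, so $\int H^2\,dw/w=o(L)$. If $c_s=1$, then $E|h(p_1)|t_1<\infty$, and $u_n\ge cn\ln n$ eventually by (4.3). Thus $H=O(n(u)/u)=O(1/\ln u)$, and $\int H^2\,dw/w$ converges. These estimates transfer to the deterministic orbit by (4.1) and (5.5). The Cauchy–Schwarz inequality then removes $H$ from (5.1). ∎

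For a tail of index $-\alpha$ with $\alpha<1$, the rule gives the mean square $1-\alpha$ per unit of logarithmic time. This agrees with the second moment of Lamperti's law [4,5].

## 6. Nonmonotonic entropy production: Criterion for recurrences

**Theorem 2.** *Let $0<F<1/4$.*

(a) *If $\int\varphi=\infty$, then almost surely the limit set of $S/\tau$ is $[1-1/F,\ 1+1/F]$. In particular, the entropy is negative at arbitrarily late times. For each $0<y<1$ there is $c_y>0$ such that, almost surely for large $u$,*

$$c_yL(u)\le\int_1^u1_{\{|R(w)|>y\}}\,\frac{dw}w\le\bigl(y^{-2}+o(1)\bigr)L(u). \tag{6.1}$$

(b) *If $\int\varphi<\infty$, then $S/\tau$ converges almost surely to a constant. As $F\to0$, this constant is $1+O(F\ln^4(1/F))$, uniformly in $\varphi$.*

Thus there is a threshold $F_0>0$, independent of $\varphi$, such that for $F<F_0$ the recurrences persist if and only if the mean sticking time is infinite.

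*Proof.* By (4.1) we may work with independent stickings.

In case (b), the law of large numbers gives $R\to\int v\varphi\rho\big/\int\varphi\rho$. Since $\int v\varphi\,dp=0$, Proposition 1(d) gives the stated estimate.

In case (a), the upper bound in (6.1) follows from Theorem 1. For the lower bound, write $\bar P(u)=P(t_1>u)$. The sum of $\min(t_k,u)$ over $k\le n(u)$ lies between $u$ and $2u$, so Wald's identity gives

$$u/m(u)\le En(u)\le2u/m(u). \tag{6.2}$$

For $u'\ge u$, at most one sticking longer than $u'$ can start by time $u$. The probability that one does is therefore $En(u)\,\bar P(u')\ge u\bar P(u')/m(u)$.

Fix $D>2$ and put $w_j=D^{4j}$. Let $E_j$ be the event that $a(w)\ge1-1/D$ on some subinterval of $[w_j,w_{j+1}]$ of logarithmic length $\ln(D/2)$. Condition on the history up to $w_j$, including the full length of the current sticking.

- If that sticking lasts beyond $D^2w_j$, then $E_j$ occurs, on $[Dw_j,D^2w_j]$.
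- Otherwise the process restarts by time $D^2w_j$. A sticking longer than $w_{j+1}$ that begins within a further time $w_j$ then ensures $E_j$, on $[2D^3w_j,D^4w_j]$.

In either case the conditional probability of $E_j$ is at least

$$\frac{w_j\bar P(w_{j+1})}{m(w_j)}\ \ge\ D^{-8}\bigl(L(w_{j+2})-L(w_{j+1})\bigr).$$

By the martingale strong law, at least $cL(u)$ of these events occur before $u$, for all large $u$.

When $a(w)\ge1-1/D$, we have $|R(w)-v_{n(w)}|\le2/D$. Along such times $|v_{n(w)}|\to1$. Choosing $D$ large proves the lower bound in (6.1).

It also follows that $q_k\ge1-1/D$ for infinitely many $k$. Given all the $s_k$, the signs of the $v_k$ are independent, and each sign has probability bounded below. Both signs therefore occur infinitely often among these $k$. Letting $D\to\infty$ gives $\liminf R=-1$ and $\limsup R=1$. Since $R$ is continuous and $|R|\le1$, its limit set is $[-1,1]$. ∎

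## 7. Critical dynamics: Counting the big fluctuations

Call a sticking law *critical* if $\int\varphi=\infty$ and the measure of $\{\varphi>u\}$ is regularly varying with index $-1$. For $0<y'<y<1$, let $N_{y',y}(u)$ count the passages of $R$ from $[-y',1]$ into $[-1,-y)$ before time $u$. The two levels ensure that rapid recrossings of one level are not counted separately.

**Theorem 3.** *For a critical law and $0<F<1/4$, almost surely*

$$\int_1^u1_{\{R(w)<-y\}}\,\frac{dw}w\ \sim\ N_{y',y}(u)\ \sim\ \frac{1-y}{2y}\,L(u). \tag{7.1}$$

*In particular, for $c_s=1$, the number of returns from $S\ge\tau/2$ to $S<0$ and the logarithmic time spent at negative entropy are both asymptotic to*

$$\frac{1-F}{2F}\,\ln\ln\tau . \tag{7.2}$$

The proof decomposes $R$ into isolated pulses and a small background. The stickings are those of the independent sequence, but $R$ may be read as the deterministic function, since the difference tends to zero.

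**Frequency of long stickings.** Put $r_k=t_k/u_{k-1}$, and let $\sigma_k$ be the sign of $v_k$. Let $G$ be piecewise continuous, with $0\le G(r)\le C\min(r^2,r^{1/3})$. Since $\rho$ is continuous and positive at $0$, the tail $\bar P$ is regularly varying with index $-1$, and the sign of a long sticking is asymptotically fair. Hence

$$E\bigl[G(t_1/u);\ \sigma_1=\pm1\bigr]=\bar P(u)\Bigl(\frac12\int_0^\infty G(r)\,\frac{dr}{r^2}+o(1)\Bigr),\qquad EG(t_1/u)^2=O(\bar P(u)).$$

The ends of the integral are controlled by Karamata's theorem [16, §§1.5–1.6]. It gives $E[t_1^2;t_1\le u]\sim u^2\bar P(u)$ and $E[t_1^{2/3};t_1>u]\sim3u^{2/3}\bar P(u)$, as well as $u\bar P(u)/m(u)\to0$.

Put $A_n=\sum_{k=2}^n\bar P(u_{k-1})$. By the martingale strong law, the sum of $G(r_k)$ over $2\le k\le n$ with a given sign is $\bigl(\frac12\int Gr^{-2}dr+o(1)\bigr)A_n+O(1)$.

To identify $A_n$, take $G(r)=\ln(1+r)-r/(1+r)$. Then $G(r_k)=\psi(q_k)$ and $\int Gr^{-2}dr=1$, so $A_n\sim\Psi(u_n)$. Since $A_n-A_{n-1}\le1$, Lemma 1 gives $A_{n(u)}\sim L(u)$. Thus, for each admissible $G$,

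$$\sum_{2\le k\le n(u),\ \sigma_k=\pm1}G(r_k)=\Bigl(\frac12\int_0^\infty G(r)\,\frac{dr}{r^2}+o(1)\Bigr)L(u). \tag{7.3}$$

The same holds with $k<n(u)$. In particular, any one term is $o(L(u))$.

**Isolation.** Fix a small $\kappa>0$, and call sticking $k$ *long* if $r_k>\kappa^4$. By (7.3), there are $O(L)$ long stickings up to time $u$. Assign to each the window $I_k=[u_{k-1},u_k/\kappa]$, and call a window *isolated* if it meets no other.

Given the history at the end of a long sticking $k$, the probability that the next long one starts in $I_k$ is, by (6.2), at most

$$\bar P(\kappa^4u_k)\,\frac{2u_k/\kappa}{m(u_k/\kappa)}\longrightarrow0 .$$

Apply the martingale strong law along the successive long stickings. It shows that only $o(L)$ windows are not isolated. Their total logarithmic length is also $o(L)$, by Cauchy–Schwarz and (7.3) with $G(r)=\ln^2(1+r)\,1_{\{r>\kappa^4\}}$.

**The background.** Let $X$ be the time average of $(v_k-h(p_k))1_{\{r_k\le\kappa^4\}}$. Lemma 2 and (7.3) give

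$$\int_1^uX^2\,\frac{dw}w\le3\kappa^4L(u)$$

for large $u$. Divide the axis of $\ln w$ into unit cells. Since $|dX/d\ln w|\le4$, a cell in which $|X|$ exceeds $\kappa$ contributes at least $\kappa^3/32$ to the integral.

Call these cells *exceptional*, together with all cells that meet a non-isolated window. For large $u$ there are at most $C\kappa L$ exceptional cells up to $u$, with $C$ independent of $\kappa$.

**The pulses.** A long sticking contributes to $R-H$ the pulse $(v_k-h(p_k))\Pi_k(w)$, where

$$\Pi_k(w)=\frac{\min\bigl((w-u_{k-1})^+,\,t_k\bigr)}w .$$

The function $\Pi_k$ rises from $0$ to $q_k$ and then decreases. Its coefficient is $\sigma_k+o(1)$. After the end of $I_k$, the sum of $\Pi_k$ and all earlier pulse shapes is at most $u_k/w\le\kappa$. Recall also that $H\to0$. Outside the exceptional cells, for large $w$, we therefore have

$$|R-\sigma_k\Pi_k|\le4\kappa\ \text{ in an isolated window }I_k,\qquad|R|\le4\kappa\ \text{ outside all windows}. \tag{7.4}$$

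The pulse shape exceeds $y$ for $u_{k-1}/(1-y)<w<t_k/y$. The logarithmic length of this interval is

$$G_y(r_k)=\ln^+\frac{r_k(1-y)}y,\qquad\text{and}\qquad\int_0^\infty G_y(r)\,\frac{dr}{r^2}=\frac{1-y}y .$$

By (7.4), the integral in (7.1) lies between the sums of $G_{y+4\kappa}(r_k)$ and $G_{y-4\kappa}(r_k)$ over negative stickings, up to an error $C\kappa L$. Apply (7.3) and let $\kappa\to0$ along a sequence. This proves the formula for the duration.

**The number of passages.** Take $4\kappa<y'$ and $8\kappa<y-y'$. Passages correspond to maximal intervals of $\{R<-y'\}$ on which $R$ falls below $-y$. Each has logarithmic length at least $(y-y')/2$, because $|dR/d\ln w|\le2$. So only $O(\kappa L)$ of their closures meet exceptional cells.

Each remaining interval lies in an isolated window with $\sigma_k=-1$ and $q_k>y-4\kappa$. At its right endpoint the pulse has passed its peak and is at most $y'+4\kappa<y-4\kappa$. Hence a window contains at most one such interval.

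Conversely, a negative sticking with $q_k>y+4\kappa$ produces a passage, unless it starts or ends in an exceptional cell. Such a sticking advances $\ln w$ by more than $-\ln(1-y)$, so only $O(\kappa L)$ are lost in this way.

Finally, $q_k>y$ means $r_k>y/(1-y)$. By (7.3), the number of negative stickings with this property is asymptotic to $\frac{1-y}{2y}L$. Letting $\kappa\to0$ proves (7.1).

For (7.2), take $y=F$ and $y'=F/2$, and note that (2.4) gives $m(u)=1+\ln u$ when $c_s=1$. ∎

## 8. Discussion and conclusion

For the critical model of [1], the outcome is as follows.

(1) The conjectured recurrences exist almost surely for every $0<F<1/4$. The border of the reduced fluctuations is exactly $\pm1/F$. Each side of it is approached arbitrarily closely, at arbitrarily late times.

(2) The recurrences have a constant frequency in $\ln\ln\tau$, rather than in $\ln\tau$ as proposed in [1]. By (7.1), they last on average one unit of $\ln\tau$. The fraction of logarithmic time spent at negative entropy therefore tends to zero.

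(3) The estimate $R\approx1/\ln\tau$ for the rms fluctuation in [1] would make the integral in (5.1) converge. The integral actually grows like $\ln\ln\tau$, because it is carried by the rare pulses.

The recurrences are not peculiar to the critical exponent. They occur for every sticking law of infinite mean allowed by (2.2), and the single function $\ln m(u)$ measures their strength.

Two restrictions remain. The sticking law is assumed monotone and subject to (2.2); these assumptions serve to reduce the dynamics to independent stickings, and the sum rule for Lévy walks needs neither. Also, for finite mean sticking time, the limit of $S/\tau$ exists for all $F<1/4$, but its positivity has been proved here only for small $F$.
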